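\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{The Joint Law of Speeds and All Boundary Correlations\\ for Multispecies Half-Line ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We find the joint limit law of the speeds of any number of particles in the half-space ASEP with infinitely many colors, for every asymmetry and all boundary rates. The law is a sum of polynomial densities, each obtained by applying Demazure--Lusztig operators of type $B$ to an explicit product. The same method gives the probability of every local configuration under the multispecies stationary measures on the half-line, which had been computed for two species at two sites. The case of two particles in TASEP proves a conjecture of Bufetov and Tian. We also show that particles of speed zero are trapped near the boundary.
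\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Start the asymmetric simple exclusion process (ASEP) on $\Z$ with a particle of color $x$ at each site $x$, smaller colors having priority. Every particle then settles on a random asymptotic speed \cite{FK,MG,ACG}. Amir, Angel and Valk\'o \cite{AAV} called the sequence of these speeds the \emph{speed process}, and identified its monotone projections with the ergodic stationary measures of the multispecies dynamics. Explicit information about its law has mostly come from queueing constructions \cite{FM,Ma,ANP}. They give the law of three consecutive speeds in the totally asymmetric case (TASEP) \cite{AAV}, the law of two speeds in ASEP \cite{Ma}, and related correlations on a ring \cite{AL}. Each further particle requires a further queue, and the computations grow quickly.

On the half-line the colors carry signs, and the boundary changes the sign of the color at the first site. The process is a random walk on a Hecke algebra of type $B$ \cite{Bu,He,HS}. A single tagged particle is studied in \cite{Bu,Ch}. Stationary measures on a finite interval are related to Koornwinder polynomials \cite{CGGW}, and jointly stationary measures for half-space last passage models and their scaling limit appear in \cite{DZ}.

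The work closest to ours is that of Bufetov and Tian \cite{BT}. They construct multispecies stationary measures on the half-line from vertex models, and compute the marginal at the first two sites for two species. For TASEP they find the law of one speed. Assuming a local equilibrium conjecture, they deduce the law of two speeds on the event that both are positive, and they conjecture the law of two speeds with arbitrary signs. They also mention related work in progress by other authors, which we have not seen.

The present paper solves these problems for any number of particles, species and sites. Our first main result, Theorem~\ref{thm:speeds}, is a formula for the joint law of $n$ signed speeds. It holds for every asymmetry and for a boundary that both injects and removes particles. Our second main result, Theorems~\ref{thm:classes} and~\ref{thm:stationary}, computes all correlations of the measures of \cite{BT}. Conjectures 6.10 and A.1 of \cite{BT} follow as special cases.

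The proof rests on two facts. First, the negative speeds are distributed as on the full line, and see the boundary only through a cutoff. Second, once a spectral parameter is attached to each site, the negative speeds determine all the others.

Several of our tools are borrowed. Deducing stationarity from color--position symmetry goes back to \cite{AAV}, and transfer matrices are used to produce stationary measures in \cite{ANP,BT}. Exchange relations in spectral parameters are standard in finite volume \cite{CGGW}. A factorized extreme component followed by a Demazure--Lusztig recursion is also how nonsymmetric spin Hall--Littlewood functions arise \cite{BW}. We use He's shift invariance \cite{He} in an essential way.

Throughout, speeds are limits in distribution. We do not address the almost sure convergence conjectured in \cite[Conjecture~1.5]{BT}.

\subsection{The joint law of speeds}

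Fix $0\le q<1$, $\alpha>0$ and $\gamma\ge0$. A state is a bijection $\eta$ of $\Z\setminus\{0\}$ with $\eta(-x)=-\eta(x)$, and $\eta(x)$ is the color at $x$. For $x\ge1$ the colors at $x$ and $x+1$ are exchanged at rate $1/(1-q)$ if $\eta(x)<\eta(x+1)$, and at rate $q/(1-q)$ otherwise. The color $\eta(1)$ changes sign at rate $\alpha$ if it is positive, and at rate $\gamma$ if it is negative. The negative half-line follows by symmetry. We start from $\eta_0=\id$ and write $X_i(t)=\eta_t^{-1}(i)$. For $\gamma=0$ these are the rates of \cite{BT}, divided by $1-q$.

Define $a\ge0\ge b$ and $v_*\in[0,1)$ by
\begin{equation}\label{eq:ab}
\alpha(1+az)(1+bz)=\alpha+(1-\alpha+\gamma)z-\gamma z^2,\qquad v_*=\max\Bigl\{0,\frac{a-1}{a+1}\Bigr\}.
\end{equation}
The condition $a<1$ is equivalent to $\alpha-\gamma>1/2$, which is the maximal current phase.

On functions of $z_1,\dots,z_n$, let $s_i$ exchange $z_i$ and $z_{i+1}$, and let $s_0$ replace $z_1$ by $1/z_1$. The \emph{Demazure--Lusztig operators} of type $B$ are
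\begin{equation}\label{eq:T}
T_i=q-\frac{z_i-qz_{i+1}}{z_i-z_{i+1}}(1-s_i)\quad(1\le i<n),\qquad
T_0=-ab-\frac{(1+az_1)(1+bz_1)}{1-z_1^2}(1-s_0).
\end{equation}
They preserve analyticity at $z=(1,\dots,1)$ and satisfy the braid relations \cite{No}.

Let $\sigma\in\Z^n$ be a word. Write $m_k$ for the number of its letters of absolute value $k$. Its \emph{dominant word} $\delta$ is the weakly decreasing rearrangement of $(-|\sigma_1|,\dots,-|\sigma_n|)$. For $i\ge1$, \emph{move $i$} exchanges the letters in positions $i$ and $i+1$, provided the first is strictly larger. \emph{Move $0$} changes the sign of the first letter, provided it is negative. Undoing a move decreases $\sum_i i\sigma_i$, so some sequence of moves $i_1,\dots,i_\ell$ leads from $\delta$ to $\sigma$. Put
\[
T_\sigma=T_{i_\ell}\cdots T_{i_1}.
\]
Our formulas hold for any choice of this sequence.

Call $\sigma$ \emph{packed} if the nonzero absolute values of its letters are exactly $1,\dots,k$ for some $k\ge0$. For $0=v_0<v_1<\dots<v_k$ put $\sigma(v)=(\sgn(\sigma_i)v_{|\sigma_i|})_{i\le n}$. Every vector in $\mathbb R^n$ is of this form for exactly one packed $\sigma$ and one $v$. Finally, with $(u;q)_m=\prod_{j=0}^{m-1}(1-uq^j)$, set
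\[
\varphi(v;z)=\frac{4z}{\bigl(1+v+(1-v)z\bigr)^2},\qquad
\theta_0=1,\qquad\theta_m=\1_{\{a<1\}}\frac{(a;q)_m(b;q)_m}{4^m}\quad(m\ge1).
\]

\begin{theorem}\label{thm:speeds}
As $t\to\infty$, the sequence $(X_i(t)/t)_{i\ge1}$ converges in finite-dimensional distributions to a sequence $(U_i)_{i\ge1}$. For every $n$ and every bounded measurable $f$,
\[
\E f(U_1,\dots,U_n)=\sum_{\sigma\ \mathrm{packed}}\ \int_{v_*<v_1<\dots<v_k<1}f(\sigma(v))\,p_\sigma(v)\,dv_1\cdots dv_k,
\]
where the term with $k=0$ is a point mass, and $p_\sigma$ is the polynomial
\begin{equation}\label{eq:main}
p_\sigma(v)=\theta_{m_0}\prod_{j=1}^k\frac{(q;q)_{m_j-1}}2\Bigl(\frac{1-v_j^2}4\Bigr)^{m_j-1}\cdot
\Bigl[T_\sigma\prod_{i=1}^n\varphi(v_{|\delta_i|};z_i)\Bigr]_{z_1=\dots=z_n=1}.
\end{equation}
\end{theorem}

For example, $U_1$ has density $1/2$ on $(-1,-v_*)$, density $(\gamma+v)/(2\alpha)$ at $v\in(v_*,1)$, and an atom of mass $(2\alpha-2\gamma-1)_+/(4\alpha)$ at zero. In Section~\ref{sec:applications} we evaluate \eqref{eq:main} for two particles, and obtain closed formulas valid for all $n$.

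\subsection{Correlations of the stationary measures}

We now group the speeds into finitely many classes. Given thresholds $0<v_1<\dots<v_r$, put
\begin{equation}\label{eq:chi}
\chi(u)=\sgn(u)\,\#\{k:v_k\le|u|\},\qquad
y(v)=\min\Bigl\{\frac1a,\frac{(1-v)_+}{1+v}\Bigr\},
\end{equation}
and $y_k=y(v_k)$, $y_{r+1}=0$. Let
\[
\psi_0(z)=\frac1{(1+y_1z)(1+y_1/z)},\qquad
\psi_k(z)=\frac z{(1+y_kz)(1+y_{k+1}z)}\quad(1\le k\le r).
\]

\begin{theorem}\label{thm:classes}
For every word $\sigma\in\{-r,\dots,r\}^n$, the probability that $(\chi(U_1),\dots,\chi(U_n))=\sigma$ is the value of $T_\sigma\Phi_\delta$ at $z_1=\dots=z_n=1$, where
\begin{equation}\label{eq:Phi}
\Phi_\delta(z)=(ay_1;q)_{m_0}(by_1;q)_{m_0}\prod_{k=1}^r\prod_{j=0}^{m_k-1}(y_k-q^jy_{k+1})\ \prod_{i=1}^n\psi_{|\delta_i|}(z_i).
\end{equation}
\end{theorem}

The $r$-species half-line ASEP of \cite{BT} has the letters $1<\dots<r+1$, the last one being a hole. Its bulk rates are as above, and the letter at site $1$ is reset to $1$ at rate $\alpha$. A random configuration $\xi$ has \emph{asymptotic densities} $\rho_1,\dots,\rho_r$ if $N^{-1}\#\{x\le N:\xi_x\le k\}\to\rho_k$ in probability for each $k$. A stationary measure $\mu^{\alpha,\rho_1,\dots,\rho_r}$ with these densities is constructed in \cite[Section~1.2]{BT}.

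\begin{theorem}\label{thm:stationary}
Let $\gamma=0$ and $\max\{1/2,1-\alpha\}<\rho_1<\dots<\rho_r<1$, and take $v_k=2\rho_k-1$. The law of $\bigl(1+\max\{\chi(U_x),0\}\bigr)_{x\ge1}$ is the only stationary measure with asymptotic densities $\rho_1,\dots,\rho_r$. Hence every cylinder probability of $\mu^{\alpha,\rho_1,\dots,\rho_r}$ is a finite sum of the values $T_\sigma\Phi_\delta(1,\dots,1)$.
\end{theorem}

\subsection{Particles of speed zero}

In the maximal current phase a particle has speed zero with positive probability. Such a particle could in principle wander on a sublinear scale, such as $t^{2/3}$. It does not.

\begin{theorem}\label{thm:trap}
For every $i\ge1$,
\[
\lim_{M\to\infty}\limsup_{t\to\infty}\PP\bigl(M<|X_i(t)|\le t/M\bigr)=0.
\]
Consequently, $\PP(|X_1(t)|\le M,\dots,|X_n(t)|\le M)$ tends to $\theta_n$ as $t\to\infty$ and then $M\to\infty$, for both the upper and the lower limit in $t$.
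\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the known results that we use and sets up the transfer operators. Section~\ref{sec:limit} identifies the negative part of any limit point of $\eta_t/t$. In Section~\ref{sec:exchange} we introduce spectral parameters and prove Theorems~\ref{thm:speeds} and~\ref{thm:classes}. Section~\ref{sec:correlations} proves Theorem~\ref{thm:stationary}. Section~\ref{sec:applications} contains the explicit computations and the proof of Theorem~\ref{thm:trap}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the external inputs of the proof.

\subsection{The dynamics and two symmetries}

We view a signed permutation as the point $(\eta(1),\eta(2),\dots)$ of the compact space $\Omega=[-\infty,\infty]^{\Z_{>0}}$. A \emph{local function} is a continuous function of finitely many coordinates. Let $1+L_i$ be the Markov operator that sorts $u_i,u_{i+1}$ into decreasing order with probability $1-q$, and exchanges them with probability $q$. Let $B$ be the generator that replaces $u_1$ by $-|u_1|$ at rate $\alpha$, and by $|u_1|$ at rate $\gamma$. Our process has generator
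\[
L=B+(1-q)^{-1}\sum_{i\ge1}L_i
\]
and Feller semigroup $P_t$, and local functions form a core. Measures are written to the left of operators.

The updates commute with applying an odd nondecreasing map to all coordinates. The bulk updates commute with every nondecreasing map. All operators built from $B$ and the $L_i$ therefore descend to coarser alphabets, and we use this without comment.

\begin{proposition}[Color--position symmetry \cite{BB,Bu,HS}]\label{prop:cp}
Let $M_1,\dots,M_\ell$ be Markov operators of the form $1+cL_i$ or $1+cB$. If $\eta$ is obtained from $\id$ by applying $M_1,\dots,M_\ell$ in this order, then $\eta^{-1}$ has the law obtained by applying them in the reverse order.
\end{proposition}

Cutting the half-line at bonds where no update occurs extends this to infinite volume. In particular, $(X_i(t))_{i\ge1}$ and $(\eta_t(i))_{i\ge1}$ have the same law.

\begin{proposition}[{\cite[Theorem~1.6]{He}}]
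Let $H_t(m,x)=\#\{x'\ge x:\eta_t(x')\le-m\}$. For fixed $t$, the arrays $(H_t(m,x+1))_{m,x\ge1}$ and $(H_t(m+1,x))_{m,x\ge1}$ have the same law.
\end{proposition}

This is the case of He's theorem in which all the height functions considered are shifted. Taking differences in $x$ gives
\begin{equation}\label{eq:shift}
\bigl(\eta_t(x+1)\wedge0\bigr)_{x\ge1}\overset d=\bigl((\eta_t(x)+1)\wedge0\bigr)_{x\ge1}.
\end{equation}
The process $\zeta_t(x)=\1\{\eta_t(x)<0\}$ is the one-species half-line ASEP started from the empty configuration, with entry rate $\alpha$ and exit rate $\gamma$. Iterating \eqref{eq:shift}, we get for $m\ge1$
\begin{equation}\label{eq:shift1}
\bigl(\1\{\eta_t(x)\le-m\}\bigr)_{x\ge1}\overset d=\bigl(\zeta_t(x+m-1)\bigr)_{x\ge1}.
\end{equation}

\subsection{Stationary measures and comparison}

Write $\Ber(\rho)$ for the Bernoulli product measure of density $\rho$.

\begin{proposition}\label{prop:line}
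The following hold for ASEP on $\Z$.
\begin{enumerate}
\item[(a)] {\rm\cite{Li76,Li85}} Every shift-invariant stationary measure of the one-species process is a mixture of measures $\Ber(\rho)$. A shift-invariant stationary measure of the basic coupling with both marginals $\Ber(\rho)$ lives on the diagonal.
\item[(b)] {\rm\cite{Li76,AAV,Ma}} For $1>\beta_1\ge\dots\ge\beta_r\ge0$ there is exactly one shift-invariant stationary measure $\pi$ on $\{-r,\dots,0\}^\Z$ under which $(\1\{\sigma_x\le-k\})_x$ has law $\Ber(\beta_k)$ for each $k$.
\item[(c)] {\rm\cite{Ma}} Under $\pi$, the family $(\1\{\sigma_x\le-k\})_{x\le1}$ is independent of $(\sigma_x\wedge(1-k))_{x\ge2}$.
\end{enumerate}
\end{proposition}

Part (c) is read off from Martin's construction, applied after the letters larger than $-k$ are merged into holes. A site is then occupied exactly when the last queue has a service there. The services are independent Bernoulli variables, independent of the arrivals, and with our orientation the queues run from right to left.

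We also use standard comparisons for the one-species process on the half-line. Its \emph{height} at $x\ge0$ is the net number of particles that have entered, minus the number of particles in $[1,x]$. The basic coupling preserves the order of configurations. It also preserves the order of heights, even if one of them is shifted by an integer, and even if the higher process has the larger entry rate.

The measure $\Ber(\rho)$ is stationary when $\alpha(1-\rho)-\gamma\rho=\rho(1-\rho)$. By \eqref{eq:ab}, the smallest solution is $\rho_0=1/(1+a)$. For $\rho<\rho_0$ the equation holds with a smaller entry rate in place of $\alpha$. Comparing with these stationary processes gives
\begin{equation}\label{eq:compare}
\zeta_t\preceq\Ber(\rho_0),\qquad
\E\sum_{x'>x}\zeta_t(x')\ge\rho(1-\rho)t-\rho x\quad(0\le\rho\le\rho_0,\ x\in\Z_{\ge0}),
\end{equation}
where $\preceq$ is stochastic order.

\subsection{Transfer operators}

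Put
\[
R_i(z)=1+\lambda(z)L_i,\quad\lambda(z)=\frac{1-z}{1-qz},\qquad
K(z)=1+\kappa(z)B,\quad\kappa(z)=\frac{1-z^2}{\alpha(1+az)(1+bz)}.
\]
These operators satisfy $R_i(z)R_i(1/z)=1$, together with the Yang--Baxter and reflection equations \cite{Sk,CGGW,He}:
\begin{align}
R_i(z)R_{i+1}(zw)R_i(w)&=R_{i+1}(w)R_i(zw)R_{i+1}(z),\label{eq:ybe}\\
R_1(w/z)K(w)R_1(zw)K(z)&=K(z)R_1(zw)K(w)R_1(w/z).\label{eq:re}
\end{align}
A direct check on two letters gives the following, for any $y\ge0$.
\begin{equation}\label{eq:bern}
\parbox{.85\textwidth}{If the smaller letter occurs independently at $i$ and $i+1$ with probabilities $\frac{yz}{1+yz}$ and $\frac{yw}{1+yw}$, then $R_i(w/z)$ exchanges these two probabilities.}
\end{equation}

Fix $z_0<1$ close to $1$. For $z\in(z_0,1]$, both $R_i(z)$ and $K(z)$ are Markov operators that do nothing with probability more than $1/2$. Define
\[
D_N(z)=R_N(z)\cdots R_1(z)K(z)R_1(z)\cdots R_N(z),\qquad
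S_N(z)=R_N(z)R_{N-1}(z)\cdots R_{-N}(z),
\]
the first on the half-line and the second on $\Z$. If $f$ depends only on sites $\le k$, then
\begin{equation}\label{eq:series}
R_N(z)\cdots R_k(z)f=\sum_{d=0}^{N-k+1}\lambda(z)^dL_{k+d-1}\cdots L_kf.
\end{equation}
Hence $D_N(z)$ and $S_N(z)$ converge strongly to Feller operators $D(z)$ and $S(z)$. For local $f$, the functions $D(z)f$ and $S(z)f$ have uniformly convergent Taylor series at $z=1$, with local coefficients.

\begin{lemma}\label{lem:transfer}
For $z\in(z_0,1]$ we have $D(z)P_t=P_tD(z)$, and $P_t$ is the strong limit of $D(1-t/2M)^M$ as $M\to\infty$. Every measure $\pi$ of Proposition~\ref{prop:line} satisfies $\pi S(z)=\pi$.
\end{lemma}

\begin{proof}
Let $w\le z$. Repeated use of \eqref{eq:ybe} turns \eqref{eq:re} into Sklyanin's identity \cite{Sk}
\[
R_{N+1}(w/z)D_N(w)R_{N+1}(zw)D_N(z)=D_N(z)R_{N+1}(zw)D_N(w)R_{N+1}(w/z).
\]
The factors $R_{N+1}$ are contractions that tend strongly to the identity. So $D(z)$ and $D(w)$ commute. Since $\alpha(1+a)(1+b)=1$, we have $D(w)f=f+2(1-w)Lf+O((1-w)^2)$ for local $f$. The formula for $P_t$ follows from \cite[Theorem~1.6.5]{EK}, and with it the commutation.

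The same argument, using only \eqref{eq:ybe}, shows that $S(z)$ commutes with the ASEP semigroup on $\Z$. It also commutes with shifts, and by \eqref{eq:bern} it preserves each $\Ber(\beta)$. Thus $\pi S(z)$ has the properties that characterize $\pi$.
\end{proof}

\section{Limit points and their negative part}\label{sec:limit}

We show that limit points of the rescaled configuration are invariant under $D(z)$, and then identify their negative part. The first step allows a general rescaling, which is needed for Theorem~\ref{thm:trap}.

\begin{lemma}\label{lem:invariant}
Let $t_j\to\infty$, and let $g_j$ be odd nondecreasing maps of $\mathbb R$ whose Lipschitz constants tend to $0$. Suppose that $(g_j(\eta_{t_j}(x)))_{x\ge1}$ converges in law to $U\sim\mu$. Then $\mu D(z)=\mu$ for $z\in(z_0,1]$, $\mu P_t=\mu$ for $t\ge0$, and the law of $(U_x\wedge0)_{x\ge1}$ is shift invariant.
\end{lemma}

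\begin{proof}
Let $\eta'$ be obtained from $\eta=\eta_{t_j}$ by applying $D(z)$. The product $D_N(z)$ is a palindrome. By Proposition~\ref{prop:cp}, the inverse of $\eta'$ therefore has the law obtained by applying first $D(z)$ and then $P_{t_j}$ to $\id$. By Lemma~\ref{lem:transfer}, this is the law of $\eta'$.

The operator $D(z)$ moves a color only inside an interval bounded by idle bonds, and the lengths of these intervals have geometric tails. So $\eta'^{-1}(i)-\eta^{-1}(i)$ is tight, uniformly in $j$. For local $f$ we obtain
\[
\E(D(z)f)(g_j\circ\eta)-\E f(g_j\circ\eta)=\E f(g_j\circ\eta'^{-1})-\E f(g_j\circ\eta^{-1})\longrightarrow0.
\]
Hence $\mu D(z)=\mu$, and then $\mu P_t=\mu$ by Lemma~\ref{lem:transfer}. The last claim follows from \eqref{eq:shift}.
\end{proof}

A local function can be shifted away from the boundary. Consequently, every monotone projection of $(U_x\wedge0)_x$ extends to a shift-invariant stationary measure on $\Z$. We now identify these measures, by a variant of Rost's argument \cite{Ro}. Put
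\[
\beta(v)=\min\{\rho_0,(1-v)_+/2\}=\frac{y(v)}{1+y(v)}.
\]

\begin{proposition}\label{prop:negative}
Let $U\sim\mu$, where $\mu$ is any limit point of the law of $\eta_t/t$ as $t\to\infty$. For every $v>0$, the sequence $(\1\{U_x\le-v\})_{x\ge1}$ has law $\Ber(\beta(v))$. Hence, for $\chi$ as in \eqref{eq:chi}, the law of $(\chi(U_x)\wedge0)_{x\ge1}$ is the restriction of the measure $\pi$ with $\beta_k=\beta(v_k)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:line}(a), the sequence in question has law $\Ber(\varrho_v)$ for a random density $\varrho_v$. By \eqref{eq:shift1} and \eqref{eq:compare} we have $\E\varrho_v^n\le\rho_0^n$ for all $n$, so $\varrho_v\le\rho_0$. Let
\[
G(v)=\max_{0\le\rho\le\rho_0}\rho(1-\rho-v).
\]
The maximum is attained only at $\rho=\beta(v)$. Define the Lipschitz function
\[
\Psi(u)=\int_0^2\Bigl(\frac{\1\{u_1\le-v<u_2\}-q\1\{u_2\le-v<u_1\}}{1-q}-v\1\{u_1\le-v\}\Bigr)dv,
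\]
and put $e(t)=\int_0^2G(v)\,dv-\E\Psi(\eta_t/t)$. Every limit point satisfies
\begin{equation}\label{eq:deficit}
\mu(\Psi)=\int_0^2\E\bigl[\varrho_v(1-\varrho_v-v)\bigr]dv\le\int_0^2G(v)\,dv.
\end{equation}
Thus $\liminf_{t\to\infty}e(t)\ge0$.

For real $x\ge0$ let $h(x,t)=\E\int_x^\infty\zeta_t(\lceil x'\rceil)\,dx'$. Then $\partial_xh=-\E\zeta_t(\lceil x\rceil)$, and $\partial_th$ is the linear interpolation of the mean currents across the bonds. Rewriting the density and the current by \eqref{eq:shift1}, we find
\[
\frac d{dt}\int_0^2h(vt,t)\,dv=\E\Psi(\eta_t/t)+O\bigl(\min\{1,1/t\}\bigr).
\]
On the other hand, $h(vt,t)\ge tG(v)$ by \eqref{eq:compare}. Therefore
\[
\limsup_{t\to\infty}\frac1t\int_0^te(s)\,ds\le0.
\]
Each $X_i$ makes bounded jumps at a bounded rate. By color--position symmetry it follows that $|e(t')-e(t)|\le C(t'-t)/t$ for $t'\ge t\ge1$. If $e(t)\ge\varepsilon$ for arbitrarily large $t$, then $e\ge\varepsilon/2$ on the corresponding intervals $[t,(1+\varepsilon/2C)t]$. This contradicts the two bounds just proved, so $e(t)\to0$.

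Hence \eqref{eq:deficit} is an equality for every limit point, and $\varrho_v=\beta(v)$ almost surely for almost every $v\in(0,2)$. Monotonicity in $v$ and continuity of $\beta$ extend this to all $v>0$. The last claim is Proposition~\ref{prop:line}(b).
\end{proof}

\section{Exchange relations and the product formula}\label{sec:exchange}

This section proves Theorems~\ref{thm:speeds} and~\ref{thm:classes}. We first deform the cylinder probabilities into power series, which are related to each other by the operators $T_i$. We then compute the series of a dominant word, one block of equal letters at a time.

\subsection{Spectral parameters}

Fix thresholds as in \eqref{eq:chi}. Let $\mu$ be invariant under all $D(z)$, and write $\mu$ also for its image under $\chi$. From now on we work with formal power series in the variables $z_i-1$ whose coefficients are local functions on $\{-r,\dots,r\}^{\Z_{>0}}$. By \eqref{eq:series}, the infinite product
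\[
A_j(z)=\cdots R_{j+1}(z)R_j(z)
\]
acts on such series. It describes a line with parameter $z$ that comes from infinity and stops at site $j$. For a function $f$ of the first $n$ letters define
\[
F[f](z_1,\dots,z_n)=\mu\bigl(A_1(z_1)A_2(z_2)\cdots A_n(z_n)f\bigr).
\]
We write $F[E]$ when $f$ is the indicator of an event $E$, and $F_\sigma$ when it is the indicator of a word $\sigma$. Since $A_j(1)=1$, the constant term of $F_\sigma$ is the $\mu$-probability of $\sigma$.

\begin{proposition}\label{prop:exchange}
If move $i$ takes $\sigma$ to $\sigma'$, then $F_{\sigma'}=T_iF_\sigma$. In particular, $F_\sigma=T_\sigma F_\delta$.
\end{proposition}

\begin{proof}
Let $i\ge1$. By \eqref{eq:ybe} and induction on $N$,
\begin{multline*}
\bigl(R_{N-1}(z)\cdots R_i(z)\bigr)\bigl(R_N(w)\cdots R_{i+1}(w)\bigr)R_i(w/z)\\
=R_N(w/z)\bigl(R_{N-1}(w)\cdots R_i(w)\bigr)\bigl(R_N(z)\cdots R_{i+1}(z)\bigr).
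\end{multline*}
On a given local function and to a given order, $R_N(w/z)$ acts trivially once $N$ is large. So $A_i(z)A_{i+1}(w)R_i(w/z)=A_i(w)A_{i+1}(z)$. As $R_i$ commutes with $A_j$ for $j\ge i+2$, we get $F[R_i(z_{i+1}/z_i)f]=s_iF[f]$. For $f=\1_\sigma$ with $\sigma_i>\sigma_{i+1}$ this reads
\[
s_iF_\sigma=F_\sigma+\lambda(z_{i+1}/z_i)\,(F_{\sigma'}-qF_\sigma),
\]
which is the relation $F_{\sigma'}=T_iF_\sigma$.

Now let $i=0$. The inverse of $A_1(1/z)$ is $R_1(z)R_2(z)\cdots$, so $D(z)=A_1(z)K(z)A_1(1/z)^{-1}$. The invariance of $\mu$ becomes $\mu A_1(z)K(z)=\mu A_1(1/z)$. Since $K$ commutes with $A_j$ for $j\ge2$, we get $F[K(z_1)f]=s_0F[f]$. For $f=\1_\sigma$ with $\sigma_1<0$ this reads
\[
s_0F_\sigma=F_\sigma+\kappa(z_1)\,(\alpha F_{\sigma'}-\gamma F_\sigma).
\]
As $\gamma/\alpha=-ab$, this is the relation $F_{\sigma'}=T_0F_\sigma$.
\end{proof}

For the rest of this section, $\mu$ is a limit point of the law of $\eta_t/t$. Put
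\[
\beta_k(z)=\frac{y_kz}{1+y_kz}.
\]
The next lemma carries the independence in Proposition~\ref{prop:line}(c) over to the deformed probabilities.

\begin{lemma}\label{lem:indep}
Let $1\le k\le r$, and let $E$ be an event determined by $(\sigma_x\wedge(1-k))_{2\le x\le n}$. Let $E'$ be the same event shifted one site to the left. Then
\[
F[E](z_1,\dots,z_n)=F[E'](z_2,\dots,z_n),\qquad F[\sigma_1\le-k,\ E]=\beta_k(z_1)F[E].
\]
\end{lemma}

\begin{proof}
Only the negative part of the configuration is involved. By Proposition~\ref{prop:negative} we may replace $\mu$ by the measure $\pi$ on $\Z$. Let $f$ be any function of $\1\{\sigma_1\le-k\}$, and let $g=A_2(z_2)\cdots A_n(z_n)\1_E$. The coefficients of $g$ depend only on $(\sigma_x\wedge(1-k))_{x\ge2}$, and $F[f\1_E]=\pi(A_1(z_1)(fg))$.

The operator $C(z)=\cdots R_{-1}(1/z)R_0(1/z)$ satisfies $S(z)C(z)=A_1(z)$. So $\pi A_1(z)=\pi C(z)$ by Lemma~\ref{lem:transfer}. In other words, the line may equally well be brought in from the left.

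Now $C(z)$ acts only on sites $x\le1$, and the coefficients of $C(z)f$ depend only on $(\1\{\sigma_x\le-k\})_{x\le1}$. By Proposition~\ref{prop:line}(c),
\[
F[f\1_E]=\pi\bigl((C(z_1)f)\,g\bigr)=\pi(C(z_1)f)\,\pi(g)=\pi(A_1(z_1)f)\,\pi(g).
\]
Shift invariance gives $\pi(g)=F[E'](z_2,\dots,z_n)$. By \eqref{eq:bern}, the first factor is $\beta_k(z_1)$ when $f=\1\{\sigma_1\le-k\}$. It is $1$ when $f=1$.
\end{proof}

\subsection{Dominant words}

The operator $T_i$ commutes with multiplication by $s_i$-invariant functions. From \eqref{eq:T} we have, for $i\ge1$,
\begin{equation}\label{eq:rules}
T_i1=q,\qquad T_iz_{i+1}=z_i,\qquad T_iz_i^{-1}=z_{i+1}^{-1},\qquad T_01=-ab,\qquad T_0z_1=z_1^{-1}+a+b.
\end{equation}

\begin{proposition}\label{prop:block}
Let $0\le k\le r$ and $m\ge0$, and let $E$ be an event determined by $(\sigma_x\wedge(-k))_{m<x\le n}$. Then
\[
F[\sigma_1=\dots=\sigma_m=-k,\ E]=c_m\prod_{i=1}^m\psi_k(z_i)\cdot F[E],
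\]
where $c_m=\prod_{j=0}^{m-1}(y_k-q^jy_{k+1})$ if $k\ge1$, and $c_m=(ay_1;q)_m(by_1;q)_m$ if $k=0$.
\end{proposition}

\begin{proof}
We induct on $m$, for all $n$ at once. The case $m=0$ is trivial. By Lemma~\ref{lem:indep}, $F[E]$ does not depend on $z_1,\dots,z_m$. Hence
\[
W=c_{m-1}\prod_{i=1}^m\psi_k(z_i)\cdot F[E]
\]
is invariant under $s_1,\dots,s_{m-1}$. If $k=0$, it is also invariant under $s_0$.

\smallskip\noindent\emph{The case $k\ge1$.}
Write $y=y_k$ and $y'=y_{k+1}$. Then $\beta_k(z)=y(1+y'z)\psi_k(z)$ and $\beta_{k+1}(z)=y'(1+yz)\psi_k(z)$. Lemma~\ref{lem:indep} and the induction hypothesis give
\[
F[\sigma_1\le-k,\ \sigma_2=\dots=\sigma_m=-k,\ E]=y(1+y'z_1)W.
\]
Applying the hypothesis to the event $\{\sigma_m<-k\}\cap E$, and then Lemma~\ref{lem:indep}, gives
\[
F[\sigma_1=\dots=\sigma_{m-1}=-k,\ \sigma_m<-k,\ E]=y'(1+yz_m)W.
\]
For $k=r$ both sides vanish. In the last event, the moves $m-1,\dots,1$ carry the smaller letter to the front. By Proposition~\ref{prop:exchange} and \eqref{eq:rules},
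\[
F[\sigma_1<-k,\ \sigma_2=\dots=\sigma_m=-k,\ E]=y'\,W\,T_1\cdots T_{m-1}(1+yz_m)=y'(q^{m-1}+yz_1)W.
\]
Subtracting this from the first identity leaves $(y-q^{m-1}y')W$, as required.

\smallskip\noindent\emph{The case $k=0$.}
Write $y=y_1$ and $Z=\{\sigma_1=\dots=\sigma_{m-1}=0\}$. Note that $\beta_1(z)=y(z+y)\psi_0(z)$. The induction hypothesis and Lemma~\ref{lem:indep} give
\[
F[Z,\ E]=(1+y^2+yz_m+y/z_m)W,\qquad F[Z,\ \sigma_m<0,\ E]=y(z_m+y)W.
\]
Now carry the negative letter to the front, change its sign, and carry it back. By Proposition~\ref{prop:exchange} and \eqref{eq:rules},
\begin{align*}
F[Z,\ \sigma_m>0,\ E]&=y\,W\,T_{m-1}\cdots T_1T_0T_1\cdots T_{m-1}(z_m+y)\\
&=y\,W\,T_{m-1}\cdots T_1T_0(z_1+q^{m-1}y)\\
&=y\bigl(z_m^{-1}+q^{m-1}(a+b)-q^{2m-2}aby\bigr)W.
\end{align*}
Subtracting the two signed cases from $F[Z,E]$ leaves $(1-q^{m-1}ay)(1-q^{m-1}by)W$, as required.
\end{proof}

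\subsection{Proofs of the main formulas}

\begin{proof}[Proof of Theorems~\ref{thm:speeds} and~\ref{thm:classes}]
A dominant word is a block of zeros, followed by a block of letters $-1$, and so on. Remove the blocks from left to right with Proposition~\ref{prop:block}, shifting the remaining event by Lemma~\ref{lem:indep} each time. This gives $F_\delta=\Phi_\delta$. Proposition~\ref{prop:exchange} then gives
\begin{equation}\label{eq:F}
F_\sigma=T_\sigma\Phi_\delta.
\end{equation}
Taking constant terms proves the formula of Theorem~\ref{thm:classes} for every limit point $\mu$. These probabilities, for all choices of thresholds, determine $\mu$. Since $\Omega$ is compact, $\eta_t/t$ converges in law, and by color--position symmetry so does $(X_i(t)/t)_i$.

It remains to refine the thresholds. Take $v_k=k/M$ for $1\le k\le M$. Then $y_M=0$, so all speeds lie in $(-1,1)$. For continuous $f$,
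\[
\E f(U_1,\dots,U_n)=\lim_{M\to\infty}\sum_\sigma f(\sigma/M)\,T_\sigma\Phi_\delta(1,\dots,1).
\]
Group the words according to the packed word with the same signs and the same order of absolute values. Within a group $T_\sigma$ is a fixed operator, and its value at $(1,\dots,1)$ depends linearly on finitely many Taylor coefficients.

A block of $m\ge1$ letters $-k$ contributes to $\Phi_\delta$ the factor
\[
(y_k-y_{k+1})\Bigl((q;q)_{m-1}\,y_k^{m-1}\prod_{i\in\text{block}}\frac{z_i}{(1+y_kz_i)^2}+O(1/M)\Bigr),
\]
uniformly for $z$ in a complex neighborhood of $(1,\dots,1)$. The function $y(v)$ is constant on $(0,v_*)$. On $(v_*,1)$ it equals $(1-v)/(1+v)$, and there
\[
-y'(v)=\frac2{(1+v)^2},\qquad\frac z{(1+y(v)z)^2}=\frac{(1+v)^2}4\varphi(v;z).
\]
So the block contributes in the limit
\[
\frac{(q;q)_{m-1}}2\Bigl(\frac{1-v^2}4\Bigr)^{m-1}\prod_{i\in\text{block}}\varphi(v;z_i)\,dv.
\]
For the block of zeros, $y_1\to\min\{1/a,1\}$. If $a\ge1$ and $m_0\ge1$, then $(ay_1;q)_{m_0}\to0$. If $a<1$, then $\psi_0(z)\to\varphi(0;z)/4$. In both cases the block contributes $\theta_{m_0}\prod_{i\le m_0}\varphi(0;z_i)$.

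The sum over each group is therefore a Riemann sum for the corresponding integral of \eqref{eq:main}. The Taylor coefficients of $\varphi(v;z)$ at $z=1$ are polynomials in $v$, so $p_\sigma$ is a polynomial.
\end{proof}

\begin{remark}
The case $k\ge1$ of Proposition~\ref{prop:block} does not use the boundary, and applies to every measure $\pi$. Hence \eqref{eq:main} also describes the speed process on $\Z$, with the following changes. The distinct speeds $u\in(-1,1)$ play the role of the $-v_j$, the dominant word is the decreasing rearrangement, and $T_0$ and $\theta$ are absent.
\end{remark}

\section{Boundary correlations}\label{sec:correlations}

This section proves Theorem~\ref{thm:stationary}. Let $\gamma=0$, and let $\nu$ be the law of $(1+\max\{\chi(U_x),0\})_x$. The boundary update makes $U_1$ nonpositive, so the projected dynamics is the $r$-species half-line ASEP. Thus $\nu$ is stationary by Lemma~\ref{lem:invariant}. We read off its densities from the poles of \eqref{eq:F}, and then prove uniqueness by coupling.

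By a \emph{limit at infinity} of a measure we mean a limit point of the Ces\`aro averages of its shifts. For a stationary measure, any such limit is shift invariant and stationary for the bulk dynamics.

\begin{lemma}\label{lem:density}
For $v\in(v_*,1)$, the only limit at infinity of the law of $(\1\{U_x<v\})_x$ is $\Ber((1+v)/2)$.
\end{lemma}

\begin{proof}
Any such limit is $\Ber(\varrho)$ for a random density $\varrho$. Use the single threshold $v$, and write $y=y(v)$ and $\beta=\beta(v)=(1-v)/2$.

The product $\Delta=\prod_{i\le n}(1+yz_i)(1+y/z_i)$ is invariant under all $s_i$, including $s_0$. By \eqref{eq:Phi}, $\Delta\Phi_\delta$ is a Laurent polynomial with all exponents in $\{-1,0,1\}$. The operators \eqref{eq:T} preserve this class, so $\Delta F_\sigma$ belongs to it for every $\sigma$. Setting $z_1=\dots=z_{x-1}=1$, we see that each series $\mu(A_x(z)\1\{\sigma_x=1\})$ lies in the three-dimensional space
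\[
\frac{\operatorname{span}\{z^{-1},1,z\}}{(1+yz)(1+y/z)}.
\]
So does every coefficientwise limit of their averages over $x$. By \eqref{eq:bern}, the limit along our subsequence is the Taylor series of
\[
\E\,\frac{1-\varrho}{1-\varrho+\varrho z}.
\]
This Stieltjes transform is therefore rational, with poles only at $-y$ and $-1/y$. It follows that $\varrho\in\{0,\beta,1-\beta,1\}$ almost surely.

For $v'\in(v_*,v)$, the sequence dominates $(\1\{U_x\le-v'\})_x$. Hence $\varrho\ge\beta(v')>\beta$, which leaves $\varrho\in\{1-\beta,1\}$. Finally, the boundary neither creates nor removes the letter $0$, so its stationary current across every bond vanishes. This current is the difference of the currents of $\{\sigma\le0\}$ and $\{\sigma<0\}$. Thus $\E\varrho(1-\varrho)=\beta(1-\beta)$, which excludes $\varrho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Lemma~\ref{lem:density}, applied to averages over long blocks, shows that $\nu$ has asymptotic densities $\rho_1,\dots,\rho_r$. Let $\nu'$ be another stationary measure with these densities. Take a stationary measure $(\xi,\xi')$ of the basic coupling with marginals $\nu$ and $\nu'$. Fix $k$, and put $\omega_x=\1\{\xi_x\le k\}$ and $\omega'_x=\1\{\xi'_x\le k\}$.

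For every $C$, the initial heights of $\omega$ and $\omega'$ differ by $o(t)$ on $[0,Ct]$, in probability. Heights stay ordered and information travels at a bounded speed. So the two processes have the same stationary current, which is $\rho_k(1-\rho_k)$ by Lemma~\ref{lem:density}. A limit at infinity of the law of $\omega'$ is then $\Ber(\varrho)$ with $\E\varrho=\rho_k$ and $\E\varrho(1-\varrho)=\rho_k(1-\rho_k)$. This forces $\varrho=\rho_k$. By Proposition~\ref{prop:line}(a), the probabilities $d_x=\PP(\omega_x\ne\omega'_x)$ tend to $0$ in the Ces\`aro sense.

The number of discrepancies in $[1,N]$ decreases at mean rate at least $\alpha d_1$. It can increase only when a discrepancy enters from $N+1$. Stationarity gives $\alpha d_1\le d_{N+1}/(1-q)$ for all $N$, so $d_1=0$.

Suppose there is a discrepancy at $x+1$. With positive probability the clocks first fill $[1,x]$ in both copies, and then attempt the jump from $x$ to $x+1$. This leaves a discrepancy at $x$. Hence $d_x=0$ implies $d_{x+1}=0$. We conclude that $\omega=\omega'$ for every $k$, so $\nu'=\nu$.
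\end{proof}

The two-species process in \cite[Conjecture~6.10]{BT} is the projection of $\eta_T$ at two thresholds $m_T\sim uT$ and $n_T\sim vT$, where $v_*<u<v<1$. The speeds have no atoms at $u$ or $v$. That conjecture thus follows from Theorems~\ref{thm:speeds} and~\ref{thm:stationary}, and \cite[Theorem~1.7]{BT} holds unconditionally.

\section{Application: explicit laws and trapped particles}\label{sec:applications}

We evaluate \eqref{eq:main} in several cases, and then prove Theorem~\ref{thm:trap}.

\subsection{Two speeds in TASEP}

Let $q=\gamma=0$, and put $w_i=(z_i-1)/(z_i+1)$. Then $s_0$ changes the sign of $w_1$, and
\begin{gather}
T_i=-\frac{(1+w_i)(1-w_{i+1})}2\cdot\frac{1-s_i}{w_i-w_{i+1}},\qquad
T_0=\frac{(1-w_1)(1-(2\alpha-1)w_1)}{2\alpha}\cdot\frac{1-s_0}{2w_1},\label{eq:Tw}\\
\varphi(v;z)=\frac{1-w^2}{(1-vw)^2}=1+2vw+(3v^2-1)w^2+(4v^3-2v)w^3+\cdots.\notag
\end{gather}
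Apply these operators to $\varphi(u;z_1)\varphi(v;z_2)$, where $0<u<v$, and set $w_1=w_2=0$. The results are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
(U_1,U_2)&T_\sigma&\text{value}\\\hline
(-u,-v)&1&1\\
(-v,-u)&T_1&v-u\\
(v,-u)&T_0T_1&(v-u)(2+3u+3v)/(4\alpha)\\
(-u,v)&T_1T_0T_1&(v-u)\bigl(2\alpha+3\alpha(u+v)+2u^2+5uv+2v^2-1\bigr)/(4\alpha)\\
(u,-v)&T_0&u/\alpha\\
(-v,u)&T_1T_0&u(\alpha+v)/\alpha\\
(v,u)&T_0T_1T_0&u(1+2v+3v^2-2u^2)/(4\alpha^2)\\
(u,v)&T_0T_1T_0T_1&uv(v^2-u^2)/(2\alpha^2)
\end{array}
\]
Theorem~\ref{thm:speeds} now gives the following.

\begin{corollary}
For $q=\gamma=0$, the law of $(U_1,U_2)$ is the sum of four parts.
\begin{enumerate}
\item[(i)] For $v_*<u<v<1$, the density at each of the eight points is $1/4$ times the value in the table.
\item[(ii)] On the four diagonals, for $v_*<v<1$, the density in $v$ is $(1-v^2)/8$ times the value at $u=v$ in rows $1,5,6,7$.
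\item[(iii)] On the four half-axes, for $0<v<1$, the density in $v$ is $(2\alpha-1)_+/(8\alpha)$ times the value at $u=0$ in rows $1,2,3,4$.
\item[(iv)] The origin has mass $(2\alpha-1)_+/(16\alpha)$.
\end{enumerate}
\end{corollary}

This is exactly the law predicted in \cite[Conjecture~A.1]{BT}.

\subsection{Any number of positive speeds}

The first statement below is a type $B$ analogue of the Vandermonde density of increasing speeds on $\Z$ \cite{AAV}. The second was observed in \cite{BT} for $n=2$ and $q=0$.

\begin{corollary}
Let $\gamma=0$ and $n\ge1$.
\begin{enumerate}
\item[(i)] If $q=0$, the density of $(U_1,\dots,U_n)$ on $v_*<v_1<\dots<v_n<1$ is
\[
\frac{n!}{2^{n^2}\alpha^n}\prod_{i=1}^nv_i\prod_{i<j}(v_j^2-v_i^2).
\]
\item[(ii)] For every $q$, and every packed $\sigma$ with positive letters, $\alpha^np_\sigma$ does not depend on $\alpha$. In particular, the law of $(U_1,\dots,U_n)$ conditioned on all $n$ speeds being positive is the same for all $\alpha\ge1/2$.
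\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $\sigma=(1,\dots,n)$, and $T_\sigma$ corresponds to the longest element of the hyperoctahedral group. It has $n$ factors $T_0$ and $n(n-1)$ other factors. By the braid relations any $T_i$ can be placed at its right end, and by \eqref{eq:Tw} this $T_i$ kills $s_i$-invariant functions. So $T_\sigma g$ depends only on the antisymmetrization of $g$, which starts in degree $n^2$ in $w$.

At $w=0$, therefore, only the constant terms of the prefactors in \eqref{eq:Tw} contribute. The remaining divided differences compose to the signed sum over the group divided by $\prod_i2w_i\prod_{i<j}(w_i^2-w_j^2)$. For $g=\prod_i\varphi(v_i;z_i)$ we get
\[
T_\sigma g\big|_{w=0}=\pm2^{-n(n-1)}(2\alpha)^{-n}\det\bigl([w^{2j-1}]\varphi(v_i;\cdot)\bigr)_{i,j=1}^n.
\]
The $(i,j)$ entry is an odd polynomial in $v_i$ with leading term $2jv_i^{2j-1}$. The determinant is thus $2^nn!\prod_iv_i\prod_{i<j}(v_j^2-v_i^2)$. We multiply by the prefactor $2^{-n}$ in \eqref{eq:main}, and positivity fixes the sign.

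(ii) For $\gamma=0$ we have $T_0=c(z_1)\nabla$, where
\[
c(z)=\frac1z+\frac{1-\alpha}\alpha,\qquad\nabla=\frac{z_1}{1-z_1^2}(s_0-1).
\]
The image of $\nabla$ consists of $s_0$-invariant functions, and $T_0$ kills them. Put $\Theta_1=T_0$ and $\Theta_n=\Theta_{n-1}T_{n-1}\cdots T_1T_0$. The corresponding moves change all signs of a negative word. So $T_\sigma$ is a product of operators $T_i$ with $i\ge1$, followed on the right by $\Theta_n$. Since $\prod_ic(z_i)$ is symmetric and $c(1)=1/\alpha$, it suffices to show that $\Theta_n$ is $\prod_ic(z_i)$ times an operator independent of $\alpha$.

We induct on $n$. The relation $T_ic(z_i)=c(z_{i+1})T_i+(1-q)z_{i+1}^{-1}$ gives
\[
T_{n-1}\cdots T_1T_0\,g=c(z_n)T_{n-1}\cdots T_1\nabla g+(1-q)\sum_{j=1}^{n-1}T_{j-1}\cdots T_1g_j,
\]
where $g_j=T_{n-1}\cdots T_{j+1}(z_{j+1}^{-1}\nabla g)$ is $s_0$-invariant. The braid relations give $\Theta_{n-1}T_i=T_{n-1-i}\Theta_{n-1}$ for $1\le i\le n-2$, and $\Theta_{n-1}$ ends in $T_0$. So $\Theta_{n-1}$ kills the sum over $j$. It commutes with $c(z_n)$, which completes the induction.
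\end{proof}

\subsection{Trapped particles}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
We first show that
\begin{equation}\label{eq:flat}
\E\zeta_t(m)\longrightarrow\min\{\rho_0,1/2\}\qquad\text{when }m\to\infty\text{ and }m/t\to0.
\end{equation}
By \eqref{eq:shift1}, $\E\zeta_t(m)=\PP(\eta_t(1)\le-m)$, which is nonincreasing in $m$. The lower bound follows from Proposition~\ref{prop:negative} with $v\downarrow0$. If $\rho_0\le1/2$, the upper bound is \eqref{eq:compare}.

If $\rho_0>1/2$, note that the law of $\zeta_t$ increases to that of a stationary configuration $\zeta_\infty$. By \eqref{eq:compare} its current is at least $1/4$, so its only limit at infinity is $\Ber(1/2)$. As $\E\zeta_\infty(m)$ is nonincreasing, it tends to $1/2$. This proves \eqref{eq:flat}.

Suppose the theorem fails for some $i$. By color--position symmetry there are $\varepsilon>0$, $M_j\to\infty$ and $t_j\ge2M_j^2$ such that
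\[
\PP\bigl(M_j<|\eta_{t_j}(i)|\le t_j/M_j\bigr)\ge\varepsilon.
\]
Let $g_j$ be the odd piecewise linear map that takes the values $0,1,2,3$ at the points $0$, $M_j$, $t_j/M_j$, $2t_j/M_j$, and is constant afterwards. Its Lipschitz constant is at most $1/M_j$. Let $U\sim\mu$ be a limit point as in Lemma~\ref{lem:invariant}. Then $\PP(1\le|U_i|\le2)\ge\varepsilon$.

On the other hand, \eqref{eq:shift1} and \eqref{eq:flat} show that almost surely no $U_x$ lies in $(-11/4,-1/4)$. With the thresholds $1/2$ and $5/2$, the letter $-1$ therefore never occurs. The operators $A_j$ only rearrange letters, so $F_\delta=0$ for every $\delta$ containing $-1$. By Proposition~\ref{prop:exchange}, $F_\sigma=0$ for every $\sigma$ containing $1$ or $-1$. This is a contradiction.

The second claim follows from the first and from Theorem~\ref{thm:speeds}, which gives $\PP(U_1=\dots=U_n=0)=\theta_n$.
\end{proof}

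\end{document}
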